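\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\def\CC{{\mathbb C}}\def\DD{{\mathbb D}}\def\PP{{\mathbb P}}
\def\QQ{{\mathbb Q}}\def\ZZ{{\mathbb Z}}
\def\G{\Gamma}\def\bs{\backslash}
\def\Fcal{{\mathcal F}}\def\Hcal{{\mathcal H}}
\def\Lcal{{\mathcal L}}\def\Ocal{{\mathcal O}}
\def\inn{{\rm int}}\def\bb{{\rm bb}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{On period maps that need not be open embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Looijenga and Swierstra gave conditions under which a period map to a type IV domain or a ball, known to be an open embedding, has a hyperplane arrangement complement as its image. We show that one of their conditions by itself forces the image of any dominant period map to be the complement of an arrangement of linear subdomains. For birational period maps, a local form of this condition characterizes Looijenga's compactifications. We also reduce their Torelli hypothesis to local Torelli and finitely many pole orders. An example shows that the condition cannot be dropped.
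\end{abstract}
\maketitle

\section*{Introduction}
Many moduli spaces constructed by geometric invariant theory have a period map to an arithmetic quotient $X$ of a type IV domain or a ball. In the familiar cases this map omits an arrangement $\Hcal$ of totally geodesic hypersurfaces, and the GIT quotient is often the completion $\widehat X_\Hcal$ that Looijenga attached to $\Hcal$ \cite{L1,L2}. The main result of Looijenga and Swierstra \cite[Cor.~2.2]{LS} explains the first phenomenon under four hypotheses. In their numbering, these are: (iii) the points with finite local monodromy are stable; (iv) the other points have codimension $\ge2$ in the quotient; (v) the polarization is a geometric Hodge bundle with proper norm; (vi) the period map is an open embedding.

Our main result is Corollary \ref{cor:main}. Of (v) we retain only a local consequence, which we call \emph{tameness}: at each point, some cycle with finite orbit under the local monodromy has a period with a finite nonzero limit. We prove the following.
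\begin{enumerate}
\item Tameness alone implies that the image of a dominant period map is exactly the complement of finitely many orbits of linear subdomains. None of (iii), (iv), (vi) is needed.
\item If in addition the period map is birational, then the GIT quotient is $\widehat X_\Hcal$, for an arrangement $\Hcal$ that is read off from the degenerate fibers. Conversely, every $\widehat X_\Hcal$ is tame. This settles the question about the completion raised before Proposition 1.12 of \cite{LS}. In higher degree we get a finite morphism onto $\widehat X_\Hcal$ as soon as the period map avoids $\Hcal$.
\item Given tameness and (iv), global Torelli follows from local Torelli and a simple pole condition at finitely many points.
\item Given (iv) and (vi), tameness is equivalent to a topological condition: every local monodromy group has a nonzero finite orbit.
\end{enumerate}
One would like to dispense with (v) altogether, but this is impossible. We exhibit a family of K3 surfaces with ample Hodge bundle and boundary of codimension $\ge2$, whose period map is an open embedding that omits a hypersurface which is not totally geodesic. A second example shows that the subdomains in (1) need not be hypersurfaces, and that local Torelli does not suffice in (3). We do not obtain a necessary and sufficient condition for the image to be an arrangement complement. For quartic surfaces it is one, although the hyperplanes intersect in isolated points \cite{LO}, so that $\widehat X_\Hcal$ has a boundary divisor and by (2) the family is not tame.

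The usual criterion for a GIT quotient to be $\widehat X_\Hcal$ \cite[\S7]{L2} presupposes Torelli, knowledge of the image, and boundaries of codimension $\ge2$. Yu, Zheng and Zhong \cite{YZ,YZZ} treat subfamilies of cubic fourfolds and of plane sextics by restriction from those two cases. Our starting point, that invariant cycles confine limits of periods, is Lemma 1.2 of \cite{LS}. We combine it with the negativity lemma, applied to the difference between the Hodge bundle and the automorphic bundle. (For $\widehat X_\Hcal$ this difference also occurs in \cite{Sh}.) The condition in (3) is an analogue of the Schwarz condition of Couwenberg, Heckman and Looijenga for Dunkl systems \cite{CHL}. The idea of proving Torelli at the boundary appears in \cite[Rem.~1.11]{LS} and \cite{L3}.

Section 1 contains the Hodge-theoretic results, Section 2 carries them over to GIT quotients, and Section 3 gives the examples.

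\medskip
We treat the two kinds of domain together. In the type IV case $H$ is a complex vector space with a rational quadratic form of signature $(n,2)$, and $H_+$ is a component of $\{\alpha\cdot\alpha=0,\ \alpha\cdot\bar\alpha<0\}$. In the ball case $H$ is the eigenspace called $H_\chi$ in \cite{LS}, for an action of $\mu_l$ with $l\ge3$. It has hermitian signature $(n,1)$, the set $H_+$ consists of its negative vectors, and \emph{rational} means defined over $\QQ(\mu_l)$. We put $\DD=\PP(H_+)$ and assume $n\ge2$.

A rational subspace $K\subset H$ meeting $H_+$ defines a \emph{linear subdomain} $\DD\cap\PP(K)$. It is connected, its orbit under an arithmetic group $\G$ is locally finite, and its image $X_K$ in $X=\G\bs\DD$ is a closed subvariety. A \emph{$\G$-arrangement} $\Hcal$ is a finite union of orbits of hyperplanes $K$ of this kind, and $X_\Hcal$ is the union of their images. We write $\Lcal$ for the ample extension of the tautological line bundle to the Baily--Borel compactification $X^\bb$. A subgroup of $\G$ is \emph{Zariski dense} if its closure contains ${\rm SO}(H)$, resp.\ ${\rm SL}(H)$.

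\section{Models of a locally symmetric variety}
In this section $\G$ is neat.

\subsection*{Tame points}
A \emph{model} consists of a normal irreducible projective variety $S$, a dominant rational map $P:S\dashrightarrow X$, and a $\QQ$-line bundle $\Fcal$ on $S$ that is identified with $P^*\Lcal$ over a dense open subset $S^\circ$. Precisely, a line bundle $\Fcal^m$ is given with an algebraic isomorphism $\Fcal^m|S^\circ\cong P^*\Lcal^m$. A local generator $\alpha$ of $\Fcal$ is an $m$th root of a generator of $\Fcal^m$; on $S^\circ$ it is a multivalued map to $H_+$. The \emph{interior} $S^\inn$ is the open set over which $P$ is a morphism to $X$ and the identification extends as an isomorphism. We put $S_\infty=S-S^\inn$.

\begin{definition}
Let $\G_s\subset\G$ be the local monodromy group at $s\in S$. Let $V_s$ be the space of rational linear forms $v$ on $H$ that are fixed by $\G_s$ and whose \emph{period} $v(\alpha)$ is bounded near $s$. By normality, $v(\alpha)^m$ is then holomorphic at $s$. We call $s$ \emph{tame} if this function is nonzero at $s$ for some $v\in V_s$, and we call $S$ tame if all its points are.

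We call $s$ a \emph{hyperplane point} if $V_s$ is spanned by a nonzero form whose kernel $K_s$ meets $H_+$. The union of the $\G$-orbits of these kernels is denoted $\Hcal(S)$.
\end{definition}

The pair $(\G_s,V_s)$ is defined up to the action of $\G$, and does not change if we shrink $S^\circ$. For $s'$ near $s$ we have $V_s\subset V_{s'}$. We shall use three known facts.

\smallskip\noindent
(F1) \cite[Lemma 3.39]{KM} Let $f$ be a proper birational morphism of normal varieties, and $N$ a $\QQ$-Cartier divisor with $-N$ $f$-nef. Then $N\ge0$ if and only if $f_*N\ge0$. In that case every fiber is contained in or disjoint from the support $|N|$.

\smallskip\noindent
(F2) \cite{Sch,Mu} Let $r$ be a dominant morphism from a smooth variety to $X^\bb$. At a general point of a divisor, $r^*\Lcal$ is the Hodge line in Deligne's canonical extension. So a form fixed by the local monodromy has a holomorphic period on a generator of $r^*\Lcal$. If the local monodromy is trivial, the point maps into $X$.

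\smallskip\noindent
(F3) \cite{L1,L2}, \cite[Thms.~4.4, 4.5]{LS} For a $\G$-arrangement $\Hcal$, the variety $X-X_\Hcal$ has a natural normal projective completion $\widehat X_\Hcal$, on which $\Lcal$ has an ample extension $\widehat\Lcal$. Each boundary stratum is attached to a proper rational subspace $K$ that is an intersection of members of $\Hcal$ or is disjoint from $H_+$. A $\G$-orbit in $\Hcal$ gives a single point. Near a point of the stratum of $K$, the forms vanishing on $K$ are single valued, their periods are holomorphic without common zero, and the Hodge norm of a generator of $\widehat\Lcal$ tends to infinity. Thus $\widehat X_\Hcal$ is a tame model with interior $X-X_\Hcal$.

\subsection*{The image of a tame model}
Choose a resolution $p:W\to S$ on which $P$ becomes a morphism $r:W\to X^\bb$, and put $W_X=r^{-1}X$. The identification over $S^\circ$ defines a $\QQ$-divisor $N$ with
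\[
p^*\Fcal=r^*\Lcal(N).
\]
So local generators $\alpha$ of $p^*\Fcal$ and $\alpha_0$ of $r^*\Lcal$ satisfy $\alpha_0=g\alpha$, where $g$ is an equation of $N$. On $W_X$ we regard $\alpha_0$ locally as a holomorphic map to $H_+$. Let $W_X\to X'\xrightarrow{\pi}X$ be the Stein factorization.

\begin{lemma}\label{lem:polar}
Suppose that $S$ is tame or that $S_\infty$ has codimension $\ge2$. Then $N\ge0$ and $p^{-1}S^\inn=W_X-|N|$. Moreover, for $w\in W_X$ and $s=p(w)$:
\begin{enumerate}
\item[(a)] if $s\in S_\infty$, then every $v\in V_s$ vanishes on $\alpha_0(w)$;
\item[(b)] if $v\in V_s$ has nonzero period at $s$, then $N$ is the divisor of $v(\alpha_0)$ near $w$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use the identity $v(\alpha_0)=g\,v(\alpha)$. At a general point of a divisor in $S_\infty$ we can choose $v$ with $v(\alpha)$ invertible, so $g$ is bounded by (F2). Hence $p_*N\ge0$. As $-N$ is $p$-nef, (F1) gives $N\ge0$.

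Clearly $p^{-1}S^\inn\subset W_X-|N|$. If $w\in W_X-|N|$, then by (F1) the connected fiber $p^{-1}(s)$ misses $|N|$. So $r^*\Lcal$ is numerically trivial on it, and $r$ maps it to the point $r(w)\in X$. By normality $s\in S^\inn$. Now (a) and (b) follow from the identity.
\end{proof}

\begin{theorem}\label{thm:image}
If $S$ is tame, then $X-P(S^\inn)$ is a finite union of subvarieties $X_K$.
\end{theorem}
\begin{proof}
Cover $S$ by finitely many open sets in the Hausdorff topology, each carrying a form $v$ with nowhere vanishing period. The orbits of those kernels that meet $H_+$ make up a $\G$-arrangement. It divides $\DD$ into connected strata whose closures are linear subdomains.

Pull back $W_X$ and $X'$ to $\DD$, keeping the notation, and let $\Sigma$ be a stratum. By Lemma \ref{lem:polar}(b), $|N|$ is locally either empty or the full preimage of a hyperplane of the arrangement. Such a hyperplane contains $\Sigma$ or misses it. Hence $|N|$ meets $r^{-1}\Sigma$ in an open and closed subset. As $W_X\to X'$ is proper with connected fibers, $W_X-|N|$ is the preimage of an open set $U\subset X'$ that meets $\pi^{-1}\Sigma$ in an open and closed subset.

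The finite map $\pi$ is closed, and it is open because $X$ is normal. So $\pi(U)$ is open and meets $\Sigma$ in an open and closed subset. Its complement is thus a closed union of strata, that is, a union of linear subdomains. By Lemma \ref{lem:polar}, $\pi(U)$ is the preimage of $P(S^\inn)$. The complement of the latter is algebraic, so finitely many orbits suffice.
\end{proof}

\subsection*{Ample Hodge bundles}
The next lemma is proved in the manner of Bott's vanishing theorem \cite{Bo}.

\begin{lemma}\label{lem:rank}
Let $S$ be tame, $\Fcal$ ample, and $Z\subset S$ a closed irreducible subvariety of dimension $d$. For all $z$ in a nonempty Hausdorff open subset of $Z$ there are $v_0,\dots,v_d\in V_z$ such that the $v_i(\alpha)/v_0(\alpha)$, $i\ge1$, are local coordinates on $Z$. In particular $\dim S=n$, and $P$ is generically finite on $Z$ if $Z$ meets $S^\inn$.
\end{lemma}
\begin{proof}
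Cover $S$ by open sets $U_i$ carrying forms $u_i$ with nowhere vanishing period. The $g_{ij}=u_i(\alpha)/u_j(\alpha)$ are holomorphic units whose $m$th powers are transition functions for $\Fcal^m$. On a resolution $\widetilde Z$ of $Z$, a nonzero multiple of $c_1(\Fcal)^d\in H^d(\widetilde Z,\Omega^d)$ is therefore represented by the \v Cech cocycle
\[
d\log g_{i_0i_1}\wedge\dots\wedge d\log g_{i_{d-1}i_d}.
\]
This class is nonzero by ampleness, so one of these differential forms is not identically zero. Take $v_j=u_{i_j}$. The last assertions hold because ratios of periods are functions on $\DD$.
\end{proof}

\begin{lemma}\label{lem:divisor}
Let $S$ be tame, $\Fcal$ ample, and $B\subset S_\infty$ a prime divisor. For all $z$ in a nonempty Hausdorff open subset of $B$, no nonzero $v\in V_z$ has a period that vanishes identically on $B$.
\end{lemma}
\begin{proof}
Take $z$ general in the set given by Lemma \ref{lem:rank}, so that $p$ is an isomorphism over $z$. The periods of $v_0,\dots,v_{n-1}$ are linearly independent on $B$. A form $v$ as in the statement would give $\dim V_z\ge n+1$. In the ball case $\G_z$ would then be trivial. In the type IV case its elements would fix a hyperplane pointwise, and since a neat group contains no reflection, $\G_z$ would again be trivial. By (F2) and Lemma \ref{lem:polar}(a), the common kernel of $V_z$ would meet $H_+$. But this kernel is zero in the ball case and at most a real line in the type IV case, so it misses $H_+$.
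\end{proof}

Assume that $\dim S=n$ and that Lemma \ref{lem:polar} applies. Call a prime divisor $E\subset X'$ \emph{lost} if its strict transform in $W_X$ lies in $|N|$. There are finitely many lost divisors. Let $w$ be a point of this strict transform and $s=p(w)$. By Lemma \ref{lem:polar}(a), the forms in $V_s$ vanish on $\alpha_0(w')$ for all $w'$ near $w$ on the strict transform. Hence:
\begin{equation}\label{eq:lost}
\text{if $V_s\ne0$, then $s$ is a hyperplane point and $\pi(E)=X_{K_s}$.}
\end{equation}

\begin{theorem}\label{thm:compact}
Let $\Fcal$ be ample. Suppose either that $S$ is tame, or that $\dim S=n$, $S_\infty$ has codimension $\ge2$ and all $V_s$ are nonzero. Then the following are equivalent.
\begin{enumerate}
\item[(a)] $P(S^\inn)$ misses $X_K$ for every $K\in\Hcal(S)$.
\item[(b)] $\Hcal(S)$ is a $\G$-arrangement, and $P$ extends to a finite morphism $S\to\widehat X_{\Hcal(S)}$ that pulls back $\widehat\Lcal$ to $\Fcal$ and $X-X_{\Hcal(S)}$ to $S^\inn$.
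\end{enumerate}
They hold, and the morphism is an isomorphism, if $P$ is injective on $S^\inn$, or if $S$ is tame and $P$ is birational.
\end{theorem}
\begin{proof}
Clearly (b) implies (a). By \eqref{eq:lost}, the images of the lost divisors make up $X_\Hcal$ for a $\G$-arrangement $\Hcal\subset\Hcal(S)$. We shall derive (b) from the condition
\begin{equation}\label{eq:avoid}
\text{$P$ maps no prime divisor of $S^\inn$ into $X_\Hcal$.}
\end{equation}
This follows from (a). It also holds in the two cases of the last sentence. There $X'=X$, and $P$ contracts no divisor of $S^\inn$, by injectivity or by Lemma \ref{lem:rank}. Such a divisor thus becomes a divisor of $X$ that is not lost.

Let $\widehat S$ be the normalization of $\widehat X_\Hcal$ in the function field of $S$, and $\widehat\Fcal$ the pull-back of $\widehat\Lcal$. By (F3) this is a tame model, $\widehat\Fcal$ is ample, and the interior is $\pi^{-1}(X-X_\Hcal)$. Choose $W$ so that there is also a morphism $\hat p:W\to\widehat S$, and define $\widehat N$, $\hat\alpha$, $\hat g$ accordingly.

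Let $B$ be a prime divisor of $\widehat S$. We claim that the coefficients along $B$ satisfy $N_B\le\widehat N_B$. If $B$ meets the interior of $\widehat S$, then it is a divisor of $X'$ that is not lost, and both coefficients vanish. Otherwise take $z\in B$ general as in Lemma \ref{lem:divisor}, view it as a point of $W$, and choose $0\ne v\in V_{p(z)}$. We have $v(\hat\alpha)=(g/\hat g)\,v(\alpha)$ with $v(\alpha)$ bounded. If $N_B>\widehat N_B$, then $v(\hat\alpha)$ vanishes on $B$, contrary to that lemma. This proves the claim.

Likewise $\widehat N_B\le N_B$ for every prime divisor $B$ of $S$. If $B$ meets $S^\inn$, both coefficients vanish by \eqref{eq:avoid}. Otherwise $S$ is tame, and the preceding argument applies with the two models exchanged.

Now $N-\widehat N$ represents $p^*\Fcal-\hat p^*\widehat\Fcal$. Its negative is $p$-nef and $p_*(N-\widehat N)\ge0$, so $N\ge\widehat N$ by (F1). By symmetry $N=\widehat N$. Thus $p^*\Fcal=\hat p^*\widehat\Fcal$, and $S$ and $\widehat S$ are both the Proj of the section ring of this bundle. They coincide as models.

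Finally, let $s$ be a hyperplane point, lying over the stratum of a subspace $K$. The forms vanishing on $K$ lie in $V_s$, so $K=K_s$. As $K$ meets $H_+$, it belongs to $\Hcal$. Hence $\Hcal=\Hcal(S)$.
\end{proof}

So the birational tame models with ample Hodge bundle are exactly the arrangement compactifications.

\begin{remark}
The stalks of a boundary extension in the sense of \cite[Def.~1.8]{LS} are nonzero subspaces of the $V_s$. Every member of $\Hcal(S)$ therefore occurs among the hyperplanes considered there. The converse can fail. At one point of a stratum of $\widehat X_\Hcal$ whose subspace $K$ meets $H_+$ and has codimension $\ge2$, we may shrink the stalk to any rational line with nonzero period. The result is still a boundary extension, but the new hyperplane is in general not in $\Hcal$. This is why we work with the whole of $V_s$.
\end{remark}

\subsection*{A small boundary}
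If $S_\infty$ has codimension $\ge2$, then by normality every $\G_s$-invariant form has bounded period. So $V_s$ depends only on $\G_s$.

\begin{proposition}\label{prop:small}
Let $\Fcal$ be ample, $S_\infty$ of codimension $\ge2$, and $P$ injective on $S^\inn$.
\begin{enumerate}
\item[(a)] The following are equivalent: every $\G_s$ fixes a nonzero form; $S$ is tame; the model $S$ is an arrangement compactification.
\item[(b)] In any case $X-P(S^\inn)$ is the union of the lost divisors. If $n\ge3$ or $\DD$ is a ball, and no $\G_s$ is Zariski dense, then each of them is of the form $X_K$.
\end{enumerate}
\end{proposition}
\begin{proof}
Part (a) follows from Theorem \ref{thm:compact} and (F3).

For (b), note that $P$ is an open embedding on $S^\inn$, so its image misses the lost divisors. Over their complement $N$ is $r$-exceptional and $r$-nef. There $N\le0$ by (F1), and so $N=0$. The first assertion now follows from Lemma \ref{lem:polar}.

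Let $E$ be a lost divisor not of the form $X_K$. We check that a very general point $x\in E$ is Hodge generic. In the type IV case $x$ lies on no rational hyperplane. If it were not Hodge generic, then by Zarhin's theorem \cite{Za} it would lie in an eigenspace of a number field $\ne\QQ$ acting on $H$. These countably many eigenspaces have projective dimension $\le n/2<n-1$, so this is impossible. In the ball case $E$ would otherwise be a special subvariety, hence the image of a hyperplane section $\DD\cap\PP(K)$ whose stabilizer acts on it as a lattice. The commutator subgroup of the stabilizer has fixed space $K^\perp$, so $K$ would be rational.

Since $p$ contracts $E$, there is an irreducible curve $C$ through $r^{-1}(x)$ in a fiber $p^{-1}(s)$. On the normalization of $C\cap W_X$ the period map is nonconstant and has a Hodge generic value. By Andr\'e's theorem \cite{An}, the connected algebraic monodromy group is a nontrivial normal subgroup of the derived generic Mumford--Tate group. The latter is the special orthogonal or special unitary group, which is almost simple over $\QQ$. So the monodromy of this curve is Zariski dense. It is contained in $\G_s$, because $p^{-1}S^\circ$ is the complement of a proper analytic subset in the manifold $W_X$.
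\end{proof}

\subsection*{From local to global Torelli}
Let $s$ be a hyperplane point. Consider holomorphic arcs $\gamma$ with $\gamma(0)=s$ and $\gamma(\tau)\in S^\inn$ for $\tau\ne0$, such that the monodromy is trivial and $\tau\alpha(\gamma(\tau))$ converges to a vector in $H_+$. We call $s$ \emph{simple} if these limits give a Zariski dense subset of $X_{K_s}$.

\begin{theorem}\label{thm:torelli}
Let $S$ be tame, $\Fcal$ ample and $S_\infty$ of codimension $\ge2$, and suppose that $\pi_1(S^\inn)\to\G$ is onto. Then there are finitely many hyperplane points. The map $P$ is an open embedding on $S^\inn$ if and only if it is \'etale there and every hyperplane point is simple.
\end{theorem}
\begin{proof}
The $V_s$ are the stalks of the direct image of a local system, so the set where $\dim V_s=1$ is constructible. By Lemma \ref{lem:rank} it contains no curve, and hence is finite. By \eqref{eq:lost}, $p$ therefore contracts each lost divisor to a hyperplane point.

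Suppose $P$ is an open embedding. Then $S=\widehat X_\Hcal$. A hyperplane point $s$ is the stratum of $K_s$, so the lost divisor $X_{K_s}$ is contracted to $s$. By Lemma \ref{lem:polar}(b), arcs transversal to $X_{K_s}$ at general points show that $s$ is simple.

For the converse, $S^\inn$ is an open subset of $X'$ by Zariski's main theorem. So the only divisors along which $\pi$ can ramify are lost. Let $E$ be a lost divisor, with ramification index $e$ and image $s$. Let $v$ span $V_s$ and put $K=K_s$. We shall show that $e=1$.

We first find \emph{some} unramified lost divisor over $s$. Since $s$ is simple, one of the above arcs lifts to an arc in $W$ through a point $w\in W_X$ at which $|N|$ is smooth and $W_X\to X'$ is a local isomorphism. Near $w$ the divisor of $v(\alpha_0)$ is $N=e'E'$, where $E'$ is a lost divisor over $s$ with ramification index $e'$. On the arc $v(\alpha_0)$ has a simple zero, so $e'=1$.

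We compare $E$ and $E'$ by means of a differential operator $\Omega$ on $\DD$. In the ball case it is the vector field that fixes $K$ and scales $K^\perp$, and we put $c(k)=k$. In the type IV case it is the Casimir operator of ${\rm SO}(K)$, and we put $c(k)=k(k-n+1)$. In orthonormal coordinates $x_0,\dots,x_n$ on $K$, with Euler field $\theta$, this operator is
\[
\Omega=-\sum_{i<j}(x_i\partial_j-x_j\partial_i)^2=\theta(\theta+n-1)-(x\cdot x)\sum_i\partial_i^2 .
\]
Here $x\cdot x=0$ on $H_+\cap K$. So in both cases, for $k\in\QQ$ and $F$ locally holomorphic and homogeneous of degree $-k$ on $H_+$, we have
\begin{equation}\label{eq:casimir}
\Omega(v^kF)\equiv c(k)\,v^kF\pmod{v^{k+1}}.
\end{equation}
The operator $\Omega$ commutes with $\G_s$ and $P$ is \'etale, so $\Omega$ is defined on $S^\inn$ near $s$. As $S_\infty$ has codimension $\ge2$, it acts on the ring $\Ocal$ of holomorphic germs at $s$.

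Consider the valuations $\nu=e^{-1}{\rm ord}_E$ and $\nu'={\rm ord}_{E'}$ on $\Ocal$. The ideals $I_k=\{\nu>k\}$ and $I'_k=\{\nu'>k\}$ have finite codimension. At a general point of $E$, a germ $f$ with $\nu(f)=k$ can be written as $\sum_{j=0}^{e-1}v^{k+j/e}F_j$. So \eqref{eq:casimir} gives $\Omega f-c(k)f\in I_k$. Hence $\Omega$ preserves $I_k$, and its eigenvalues on $\Ocal/I_k$ are the $c(j)$, where $j\le k$ is a value of $\nu$. The same holds for $\nu'$.

Izumi's theorem \cite{Iz} says that two divisorial valuations centered at a normal point are linearly comparable: $\nu'\le C\nu$ for some constant $C$. So $\Ocal/I_k$ is a quotient of $\Ocal/I'_{Ck}$. For each value $k$ of $\nu$ we get $c(k)=c(k')$ with $k'\in\ZZ$. Then $k=k'$ or $k=n-1-k'$, so $k\in\ZZ$. But the values of $\nu$ generate $e^{-1}\ZZ$. Hence $e=1$.

By purity of the branch locus $\pi$ is \'etale. It is surjective on fundamental groups, and so is an isomorphism.
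\end{proof}

\section{Passing to a GIT quotient}
Let a connected reductive group $G$ act on a normal irreducible variety $Y$ with a linearized line bundle $\Fcal$. We assume that there is a good quotient $q:Y\to M$ with $M$ projective, and that a power of $\Fcal$ descends to an ample bundle. The semistable locus of a polarized projective $G$-variety is the main example.

Over an invariant dense open subset $Y^\circ$ let be given a $G$-equivariant polarized variation of Hodge structure classified by $\DD$, with an underlying lattice. We assume that its Hodge line is identified with $\Fcal|Y^\circ$, algebraically and equivariantly, and that the period map is \emph{dominant}, meaning that it has rank $n$ somewhere. The monodromy group $\G$ is then arithmetic, because a dominant morphism of smooth varieties has image of finite index on fundamental groups (compare \cite[Lemma 1.6]{LS}). We put $X=\G\bs\DD$.

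For $y\in Y$, let $V_y$ consist of the rational forms that have \emph{finite orbit} under the local monodromy group $\G_y$ and bounded period. Tame points, hyperplane points and simple points are defined as before. We let $\Hcal(Y)$ be given by the hyperplane points with closed orbit. Let $Y^\inn$ be the set of $y$ for which $\G_y$ is finite and the Hodge norm of a generator of $\Fcal$ is bounded near $y$, above and away from zero. The period map extends to $Y^\inn\to X$.

Suppose the variation comes from a projective family and $\Fcal$ is a geometric Hodge bundle \cite[Def.~2.1]{LS}. A generator of $\Fcal$ then has nonzero integral over some rational cycle in the smooth part of the fiber over $y$. This cycle persists in the nearby fibers, with holomorphic period. So $Y$ is tame. If the norm is proper, $Y^\inn$ is the locus of finite local monodromy.

Choose a neat normal subgroup $\G'\subset\G$ of finite index, and let $Z$ be the group of scalars in $\G$. Let $Y'$ be the normalization of $Y$ in the $\G/\G'$-cover of $Y^\circ$. The action of $G$ lifts to $Y'$. Let $q':Y'\to S$ be the good quotient by $G\times Z$. Then $S$ is finite over $M=\G\bs S$.

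\begin{lemma}\label{lem:descent}
Suppose that every point of $Y$ with closed orbit is tame, or that $q(Y-Y^\inn)$ has codimension $\ge2$. Then $S$ is a model for $\G'$ with ample Hodge bundle, and $S^\inn$ and $Y^\inn$ have the same preimage in $Y'$. If $y'\in Y'$ has closed orbit and has images $y\in Y$ and $s\in S$, then $\G_y$ and $\G'_s$ are commensurable, $V_y=V_s$, and $y$ is tame if and only if $s$ is.
\end{lemma}
\begin{proof}
For $k$ sufficiently divisible, automorphic forms of weight $k$ for $\G'$ pull back to $G\times Z$-invariant rational sections of $\Fcal^k$ on $Y'$. These descend to regular sections on $S$. In the second case this follows from normality. In the first case all of $Y$ is tame, since the tame locus is open and invariant, and (F2) excludes poles as in Lemma \ref{lem:polar}. So the period map and the identification of line bundles descend to $S$.

A point over $S^\inn$ clearly lies over $Y^\inn$. Given a point over $Y^\inn$, choose an automorphic form that vanishes on the Baily--Borel boundary but not at the period of this point. Its nonvanishing locus in $S$ lies in $S^\inn$ and contains the image of the point.

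For the last assertion we may assume $Y'$ affine, embedded in a representation that is unitary for a maximal compact subgroup $C\subset G\times Z$. The vectors of $Y'$ of minimal length in their orbit form a set whose quotient by $C$ is homeomorphic to the good quotient \cite{Sw}. We may assume that $y'$ is such a vector. A small slice $\Sigma$ at $y'$ in this set gives a neighborhood $U=C_{y'}\bs\Sigma$ of $s$, and paths in $U$ lift to $\Sigma$ \cite[II.6.2]{Br}. Fix $y_0\in\Sigma$ over $S^\circ$. A loop in $U\cap S^\circ$ based at $q'(y_0)$ lifts to a path from $y_0$ to one of the finitely many components of $C_{y'}y_0$. Two loops that lead to the same component differ by the image of a loop in $\Sigma$. Hence the local monodromy group $\G_y\cap\G'$ at $y'$ has finite index in $\G'_s$.

By neatness, a form with finite $\G'_s$-orbit is fixed by $\G'_s$. Since $\Sigma$ maps onto $U$, its period is bounded near $s$ if and only if it is bounded near $y'$, and the limits then agree.
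\end{proof}

\begin{corollary}\label{cor:main}
Suppose that every point of $Y$ with closed orbit is tame, for instance that $\Fcal$ is a geometric Hodge bundle.
\begin{enumerate}
\item[(a)] The image of $Y^\inn$ in $X$ is the complement of a finite union of subvarieties $X_K$.
\item[(b)] If this image misses $X_K$ for all $K\in\Hcal=\Hcal(Y)$, then $\Hcal$ is a $\G$-arrangement, the image equals $X-X_\Hcal$, and the period map extends to a finite morphism $M\to\widehat X_\Hcal$.
\item[(c)] If $M\dashrightarrow X$ is birational, then (b) applies and $M\cong\widehat X_\Hcal$.
\item[(d)] This is so if $q(Y-Y^\inn)$ has codimension $\ge2$, local Torelli holds (that is, $S^\inn\to\G'\bs\DD$ is \'etale), and the hyperplane points with closed orbit are simple.
\end{enumerate}
Instead of tameness, suppose that $q(Y-Y^\inn)$ has codimension $\ge2$ and that the period map is injective on $q(Y^\inn)$.
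\begin{enumerate}
\item[(e)] The period map identifies $q(Y^\inn)\subset M$ with some $X-X_\Hcal\subset\widehat X_\Hcal$ if and only if $\G_y$ has a nonzero finite orbit in $H^*$ for every $y$ with closed orbit. In that case $\Hcal=\Hcal(Y)$.
\item[(f)] If $n\ge3$ or $\DD$ is a ball, and none of these $\G_y$ is Zariski dense, then the image is the complement of a hyperplane arrangement.
\end{enumerate}
\end{corollary}
\begin{proof}
By Lemma \ref{lem:descent} we may apply Theorems \ref{thm:image}, \ref{thm:compact}, \ref{thm:torelli} and Proposition \ref{prop:small} to $S$, and then divide by $\G/\G'$. The maps $S\dashrightarrow\G'\bs\DD$ and $M\dashrightarrow X$ have the same degree, because $\G/Z\G'$ acts faithfully on $\G'\bs\DD$. In (e) and (f) the map on $S^\inn$ is therefore birational and quasi-finite, hence injective. For (d), note that arcs with trivial monodromy lift to $Y'$.
\end{proof}

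\section{Three examples}

\subsection*{A simple hyperplane point}
The family of surfaces $z^4=F(Z_0,Z_1,Z_2)$, with $F$ a semistable quartic, is tame, and the only possible hyperplane point with closed orbit is the double conic $Q^2$ \cite[\S3]{LS}. Substituting $z=\tau z'$ turns $z^4=Q^2+\tau^4F$ into
\[
Q=\tau^2w,\qquad z'^4=w^2+F\qquad\text{in }\PP(1,1,1,1,2).
\]
The residue form becomes $\pm\tau^{-1}$ times that of this complete intersection. For general $F$ the central fiber is a K3 surface with two nodes, smoothed by $Q=\tau^2$, so the monodromy is trivial. The central fibers have the five moduli of the binary octic $F|_{Q=0}$, and $n=6$. By local Torelli their periods fill an open subset of a hyperplane section. Thus the double conic is simple.

\subsection*{An omitted locus of codimension six}
Let $Y$ be the space of polynomials $f=t^{11}+a_2t^9+\dots+a_{11}\ne t^{11}$, with $\CC^\times$ rescaling $t$. The K3 surfaces $y^2=x^3+f(t)$ have an action of $\mu_6$. Up to a constant, their periods are the integrals of $\alpha=f^{-1/6}dt$ between the roots and $\infty$. So $M=\PP(2,\dots,11)$ and $\Fcal=\Ocal(5/6)$. The interior is the locus where all multiplicities are $\le5$, and its complement has codimension $\ge2$.

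This family is tame. Let $t_0$ be a root of multiplicity $\ge6$. The flat metric $|\alpha|$ on $\PP^1-\{t_0\}$ is complete and has at least two cone points, namely $\infty$ and the other roots. A shortest path between two nearest cone points is straight, so it has nonzero period. It avoids $t_0$, and the local monodromy acts on it through sixth roots of unity and the finite monodromy groups of the other roots.

By \cite{DM,Th}, the divisors of degree $12$ on $\PP^1$ with multiplicities $\le5$ are classified by a quotient of the $9$-ball, and half twists act as reflections of order $3$. Such a reflection is a power of its square, so the pure braids already give the whole lattice. This ball quotient is therefore our $X$, and the period map is $f\mapsto{\rm div}(f)+\infty$, where ${\rm div}(f)$ is the divisor of roots. It forgets the choice of a point of multiplicity one. So it satisfies local Torelli and has degree $12$. It omits the divisors without such a point, which form a locus of dimension $3$.

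\subsection*{An omitted hypersurface that is not linear}
Let $Y=\CC^{18}-\{0\}$ parametrize the Weierstrass surfaces $y^2=x^3+A(t)x+B(t)$ over $\PP^1$ with
\[
A=-3t^8+\sum_{i=2}^{8}a_it^{8-i},\qquad B=2t^{12}+\sum_{i=2}^{12}b_it^{12-i}.
\]
Let $G=\CC^\times$ act with weights $1,4,6$ on $t,x,y$ and weight $i$ on $a_i,b_i$. Let $\Fcal$ be generated by $\alpha=dx\wedge dt/y$. The periods have weight $-1$, so $\Fcal$ descends to the ample $\QQ$-line bundle $\Ocal(1)$ on $M=\PP(2,\dots,8,2,\dots,12)$. All points are stable.

The fiber at $\infty$ is $y^2=(x-1)^2(x+2)$, and its node is a singular point of the surface, generically of type $A_1$. On the resolution, the exceptional curve, the fiber and the section span a lattice $U\oplus A_1$. Its orthogonal complement $L$ has rank $19$. We take $H=L\otimes\CC$, with the sign of the form reversed, so $n=17$.

\begin{proposition}
The set $q(Y-Y^\inn)$ has codimension $\ge2$ in $M$, and the period map embeds $q(Y^\inn)$ in $X$ as an open subset. The complement of the image is an irreducible hypersurface that is not of the form $X_K$.
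\end{proposition}
\begin{proof}
The surface is a K3 surface with rational double points, unless $A$ and $B$ vanish to orders $\ge4$ and $\ge6$ at some $t_0$, or $(A,B)=(-3h^2,2h^3)$. These two loci have dimension $\le9$ and $\le3$ in $Y$. Their complement lies in $Y^\inn$, by simultaneous resolution. The squared Hodge norm is a multiple of $\int_{\CC^2}|x^3+Ax+B|^{-1}$. This integral diverges on the first locus, as the substitution $x=(t-t_0)^2x'$ shows, and on the second because of the double root. By Fatou's lemma the norm tends to infinity at these loci, so they make up $Y-Y^\inn$.

The discriminant group of $L$ has order $2$, so every isometry of $L$ extends by the identity on $U\oplus A_1$. A root orthogonal to $U$ belongs to the root system of one singular point of the Weierstrass model, and the Weyl group of that system is transitive on its roots. By the Torelli and surjectivity theorems for K3 surfaces, ${\rm O}^+(L)\bs\DD$ therefore classifies Weierstrass K3 surfaces with rational double points, one of which is marked.

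Put the marked point over $\infty$ and write $A=\sum a_it^{8-i}$, $B=\sum b_it^{12-i}$. If the fiber there is nodal, a unique scaling $(A,B)\mapsto(\mu^2A,\mu^3B)$ makes $(a_0,b_0)=(-3,2)$. The node is singular on the surface exactly when $a_1+b_1=0$. The translation $t\mapsto t+\beta$ adds $(-24\beta,24\beta)$ to $(a_1,b_1)$, so a unique translation kills both. Only the action of $G$ remains. Hence $q(Y^\inn)$ maps bijectively onto the locus where the marked fiber is nodal. It follows that $X={\rm O}^+(L)\bs\DD$ and that the period map is an open embedding.

The complement $E$ is the locus where the marked fiber is cuspidal, that is, where $\deg A\le7$ and $\deg B\le10$. It is irreducible, and it is a hypersurface by Proposition \ref{prop:small}(b).

Let $T$ be the set of such $(A,B)$ with $\deg A=7$ and smooth affine part. The affine part is the complement of the section and the two components of the fiber at $\infty$, so its second homology maps onto $L$. The family over $T$ contains the smooth fibers of the deformations of lower weight of the quasihomogeneous isolated singularity $y^2=x^3+t^7x$. Hence $L$ is spanned by vanishing cycles whose reflections belong to the monodromy group of $T$.

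Suppose $E=X_K$. Then this group preserves the line $K^\perp$, which consists of algebraic classes on every member of $T$. Some vanishing cycle $\delta$ is not orthogonal to $K^\perp$. Its reflection preserves that line, so $\delta$ spans it. Thus $\delta$ is an algebraic root orthogonal to $U\oplus A_1$. This is impossible, since the only singularity of a member of $T$ is one point of type $A_1$.
\end{proof}

\end{document}
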